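\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{sbthm}[subsubsection]{Theorem}
\newtheorem{sbprop}[subsubsection]{Proposition}
\newtheorem{sblem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newtheorem{sbpara}[subsubsection]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{On the density of polarized systems\\ among Deligne-Hodge systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Deligne-Hodge system is a direct summand of a member of a
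polynomial family whose members over some open interval are infinitesimal mixed
Hodge modules. No polarizability is assumed. We prove the same for Deligne
systems, and we determine the SL(2)-orbits over which a change of the monodromy
operators alone is enough.
\end{abstract}

\section{Introduction}

\begin{para}
The purpose of this paper is to prove that, up to direct summands, Kashiwara's
infinitesimal mixed Hodge modules (IMHMs, \cite{Kas}) are Zariski dense among all
Deligne-Hodge systems (DH systems, \cite{K}), in any number of variables. Thus
algebraic statements about degenerating mixed Hodge structures pass from the
graded-polarized case to the general case.
\end{para}

\begin{para}\label{pot}
Both kinds of object are tuples $(V,W,N_1,\dots,N_n,F)$, made of a real vector
space, a weight filtration, commuting nilpotent operators and a Hodge filtration.
In a DH system one requires successive relative monodromy filtrations
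$W=W^{(0)},W^{(1)},\dots,W^{(n)}$, with $(W^{(n)},F)$ a mixed Hodge structure.
In an IMHM one requires polarizations on $\gr^W$. The definitions are in
Section 2.1.

We call a DH system a {\it potential IMHM} if there is $c>0$ such that it becomes
an IMHM when $N_j$ is replaced by $N'_j=\sum_{k\le j}a_{j,k}N_k$, for all
$a_{j,k}>0$ with $a_{j,k}\ge c\,a_{j,k+1}$ ($k<j$).
\end{para}

\begin{para}
The main theorem of Kato (\cite{K}, Theorem 1.4) asserts that every DH system is
a potential IMHM. It was meant to reduce the theory of DH systems to the
polarized theory of \cite{Scw}, \cite{CKS}, \cite{KNU1}. Brosnan, Pearlstein and
Robles showed by an example in two variables that it is false, and proved it
under an additional hypothesis of graded polarizability (\cite{BPR}, Sections
6.2 and 6.4). The error is acknowledged in \cite{KNU2}, where SL(2)-orbit
theorems are proved for monodromy systems, which are $\ell$-adic counterparts of
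nilpotent orbits. As far as we know, no reduction of general DH systems to IMHMs
has been available.

We show that the assertion becomes true for all DH systems if one may pass to a
larger system and move its monodromy operators along a straight line.
\end{para}

\begin{thm}\label{thm1}
Let $H$ be a DH system of $n$ variables. There are a real vector space $U$,
filtrations $W^{(0)},\dots,W^{(n)}$ on $U$ and $F$ on $U_\C$, and operators
$N_j(t)=(1-t)N_j(0)+tN_j(1)$ $(t\in\R)$ such that
$H(t)=(U,W^{(0)},N_1(t),\dots,N_n(t),F)$ has the following properties.

{\rm(i)} For $t=1$, and for all but finitely many $t$, it is a DH system with
the filtrations $W^{(j)}$.

{\rm(ii)} For all $t$ near $0$, it is a potential IMHM, with $c$ independent
of $t$.

{\rm(iii)} $H$ is a quotient of $H(1)$.
\end{thm}

\begin{para}\label{fam}
If we allow polynomials of higher degree, we get true IMHMs and a direct
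summand. Fix $U$, filtrations $W^{(0)},\dots,W^{(n)}$, and an $\R$-split mixed
Hodge structure $(W^{(n)},F_0)$. By a {\it polynomial family} we mean
$$H_u=(U,W^{(0)},N_1(u),\dots,N_n(u),\exp(i\delta(u))F_0)\qquad(u\in\R),$$
where $N_j(u),\delta(u)\in\End(U)[u]$, the Hodge types $(p,q)$ of $\delta(u)$
satisfy $p,q<0$, and $H_u$ is a DH system with the filtrations $W^{(j)}$ for all
but finitely many $u$. The $H_u$ with this last property are the {\it members}
of the family.
\end{para}

\begin{thm}\label{thm2}
Every DH system is a direct summand of the member $H_0$ of a polynomial family
in which $H_u$ is an IMHM for all $u$ near $1$.
\end{thm}

The following principle is an immediate consequence. We illustrate its use in
Section 4.3.

\begin{cor}\label{transfer}
Consider a property of isomorphism classes of DH systems of $n$ variables.
Assume that it passes to direct summands, and that it holds for all members of a
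polynomial family as soon as it holds for infinitely many values of $u$. If
every IMHM has the property, then every DH system has it.
\end{cor}

For Deligne systems, the next theorem replaces Theorem 1.6 of \cite{K}.

\begin{thm}\label{thm3}
Let $D$ be a Deligne system over $E=\R$ or $\C$. There is a family
$D_u=(U,W,N_1(u),\dots,N_n(u),Y)$, with $N_j(u)$ polynomial in $u$, such that
$D_u$ is a real Deligne system for $u=0$ and for all but finitely many $u$,
$D_u$ underlies an IMHM for all $u$ near $1$, and $D$ is a direct summand of
$E\otimes_\R D_0$.
\end{thm}

Our last theorem gives the exact range of SL(2)-orbits over which Kato's
original assertion holds. It also shows that in Theorem \ref{thm2} one can
neither dispense with direct summands nor replace the Zariski topology by the
usual one.

\begin{thm}\label{thm4}
{\rm(1)} Let $\hat H=(V,W,\hat N_1,\dots,\hat N_n,F_0)$ be an SL(2)-orbit. All
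DH systems with associated SL(2)-orbit $\hat H$ are potential IMHMs if and only
if $\hat N_1+\dots+\hat N_n$ has rank at most one on every $\gr^W_w$.

{\rm(2)} There is a three-dimensional DH system of one variable which is not a
member of any polynomial family with $H_u$ an IMHM for infinitely many $u$.

{\rm(3)} There is a four-dimensional DH system of one variable which is not a
direct summand of any DH system that is a limit, in the usual topology, of IMHMs
with the same $W$, $W^{(1)}$ and Hodge numbers as the limit.
\end{thm}

\begin{para}
The difficulty in Theorem \ref{thm1} is the following. To make the $N_j$
infinitesimal isometries of a bilinear form, one wants to treat their symmetric
and skew parts separately, but these parts need not commute. We therefore write
$V$ as a quotient of a tensor product $B_0\otimes\dots\otimes B_n$ in which
$N_j$ acts only on $B_{j-1}\otimes B_j$. The operators $N_j$ and $N_{j+1}$ act
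on $B_j$ through two commuting algebras, each stable under adjoints. The
relations $[N_j,N_k]=0$ then hold on a whole linear space of tuples. The larger
system is not canonical, and we make no attempt to keep it small.

This way of making operators commute is familiar for local Hamiltonians
(\cite{BV}). The algebra in Section 3.1 is a graded, truncated form of
Voiculescu's semicircular systems on the full Fock space (\cite{VDN}). Lemma
\ref{pol} is the rescaling argument of \cite{K}, Section 4.1, with the
hypothesis whose necessity was found in \cite{BPR}.
\end{para}

\section{Deligne-Hodge systems and gradings}

\subsection{Conventions}

Vector spaces are finite dimensional, apart from polynomial and tensor algebras.
A {\it grading} is a diagonalizable operator with integer eigenvalues. It splits
the increasing filtration by its eigenvalues. An operator is {\it skew} for a
bilinear form if it is an infinitesimal isometry.

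\begin{sbpara}\label{def}
If a nilpotent $N$ preserves $W$, its {\it relative monodromy filtration} $W'$
is characterized, when it exists, by $NW'_k\subset W'_{k-2}$ and
$N^m:\gr^{W'}_{w+m}\gr^W_w\cong\gr^{W'}_{w-m}\gr^W_w$ for all $k,w$ and
$m\ge0$. A {\it DH system} is a tuple as in \ref{pot} satisfying the following
conditions.

(a) The $N_j$ are nilpotent, commute, and preserve $W$.

(b) Starting from $W^{(0)}=W$, the relative monodromy filtration $W^{(j)}$ of
$N_j$ with respect to $W^{(j-1)}$ exists for $1\le j\le n$.

(c) This relation between $W^{(j)}$, $N_j$ and $W^{(j-1)}$ persists on each
subspace $W^{(k)}_w$ with $k<j-1$.

(d) $N_j$ preserves every $W^{(k)}$, and lowers it by $2$ if $k\ge j$.

(f) $N_jF^p\subset F^{p-1}$, the pair $(W^{(n)},F)$ is a mixed Hodge structure,
and all $W^{(k)}_w$ $(0\le k<n)$ are substructures.

(The case $k=0$ of (f) is omitted in \cite{K}, 2.1.2, but is used in Section 2.2
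there.) A {\it Deligne system} over a field of characteristic $0$ satisfies
(a)--(d). In place of $F$ it has a grading $Y$ which splits $W^{(n)}$, preserves
all $W^{(k)}$, and satisfies $[Y,N_j]=-2N_j$.

As in \cite{K}, 2.1.9, an {\it IMHM} satisfies (a), $N_jF^p\subset F^{p-1}$, and
the following two conditions.

(g) Each $\gr^W_w$ has a nondegenerate $(-1)^w$-symmetric form $Q_w$ for which
the $N_j$ are skew, and $\exp(i\sum y_jN_j)F$ is a Hodge structure on $\gr^W_w$
polarized by $Q_w$ when all $y_j\gg0$.

(h) Each $N_j$ has a relative monodromy filtration with respect to $W$.
\end{sbpara}

\begin{sbpara}
A {\it bigraded space} is an $\R$-split mixed Hodge structure, that is, a real
space $V$ with $V_\C=\bigoplus V^{p,q}$ and $\overline{V^{p,q}}=V^{q,p}$. We
write $V_k$ for its part of weight $p+q=k$, and $F_0$ for its Hodge filtration.
A {\it morphism} is a real linear map of type $(0,0)$.

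An operator $N$ is {\it Lefschetz} for a grading $X$ if $[X,N]=-2N$ and $N^k$
maps the $k$-eigenspace of $X$ isomorphically onto the $(-k)$-eigenspace for all
$k\ge1$. Equivalently, there is an $\mathfrak{sl}(2)$-triple $(N,X,N^+)$. This
condition is Zariski open among the operators of degree $-2$, and is preserved
by tensor products. A {\it Lefschetz operator of center $c$} on a bigraded space
with weight grading $Y$ is a real operator of type $(-1,-1)$ which is Lefschetz
for $Y-c$.
\end{sbpara}

\subsection{Graded systems}

\begin{sbpara}
Let $V$ be a bigraded space with commuting real gradings $Y_0,\dots,Y_n$ of type
$(0,0)$, where $Y_n$ is the weight grading. Let $W^{(k)}$ be the filtration
split by $Y_k$, and put $W=W^{(0)}$ and $X_j=Y_j-Y_{j-1}$. Together with
commuting real operators $N_1,\dots,N_n$ of type $(-1,-1)$, we call this a
{\it graded system} if the following hold.

(G1) $[Y_k,N_j]=-2N_j$ for $k\ge j$, and $N_j$ preserves $W^{(k)}$ for $k<j$.

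(G2) The component $\hat N_j$ of $N_j$ of degree $0$ for all of
$Y_0,\dots,Y_{j-1}$ is Lefschetz for $X_j$.

Let $\cE(V)$ be the algebra of operators which commute with all $N_j$ and
preserve all $W^{(k)}$. It is bigraded, with weights $\le0$. Let $\cE^-(V)$ be
its part of negative weight, and let $\Delta(V)$ be the set of its elements
having only types $(p,q)$ with $p,q<0$.
\end{sbpara}

\begin{sblem}\label{graded}
If $V$ is a graded system and $\delta\in\Delta(V)$, then
$$(V,W,N_1,\dots,N_n,\exp(i\delta)F_0)$$
is a DH system with the filtrations $W^{(k)}$. Every DH system has this form.
\end{sblem}

\begin{proof}
Conditions (a), (d) and (f) are clear. The graded quotients in (b) and (c) are
sums of joint eigenspaces of the $Y_k$. The maps induced on them by $N_j^m$ are
triangular with diagonal part $\hat N_j^m$. So (b) and (c) follow from (G2).

Conversely, take a DH system. By \cite{CKS}, Proposition 2.20, we can write
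uniquely $F=\exp(i\delta)F_0$, with $(W^{(n)},F_0)$ split over $\R$ and $\delta$
real with types $p,q<0$. This construction is functorial. Hence the $N_j$ have
type $(-1,-1)$ and commute with $\delta$, and the $W^{(k)}_w$ are bigraded and
stable under $\delta$. With the weight grading $Y_n$ we get a Deligne system.

Deligne's theorem (\cite{Scc}, Theorem 2; see \cite{K}, 3.1.4) attaches to it
canonical commuting gradings $Y_k$ which split $W^{(k)}$ and satisfy (G1).
Moreover, the component of $N_j$ of degree $0$ for $Y_{j-1}$ has degree $0$ for
all $Y_k$ with $k<j$. So (G2) follows from (b). The circle group, acting on
$V^{p,q}$ by $\zeta^{p-q}$, acts by automorphisms of the Deligne system and
therefore commutes with the $Y_k$. Thus they have type $(0,0)$.
\end{proof}

\begin{sbpara}\label{orbit}
In a graded system, the component of highest degree of $[N_j,N_k]$ is
$[\hat N_j,\hat N_k]$, so the $\hat N_j$ commute. The pairs $(\hat N_j,X_j)$
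thus define an action of $\mathfrak{sl}(2)^n$ commuting with $Y_0$. A graded
system with $N_j=\hat N_j$ is an {\it SL(2)-orbit}. The SL(2)-orbit {\it
associated} to a DH system is $(V,W,\hat N_1,\dots,\hat N_n,F_0)$, formed with
Deligne's gradings. Up to isomorphism it is the one in \cite{K}, 3.3.2.

An SL(2)-orbit is a direct sum of objects
$P\otimes\bigotimes_j\R[z_j]/(z_j^{b_j+1})$ on which $Y_0$ is a scalar. Here $P$
is a pure Hodge structure and $\hat N_j$ is multiplication by $z_j$.

A {\it polarization} of an SL(2)-orbit is a family of forms
$Q_w:\gr^W_w\otimes\gr^W_w\to\R(-w)$ which are morphisms, make all $\hat N_j$
and $X_j$ skew, and polarize the Hodge structures $\exp(i\sum\hat N_j)F_0$.
Polarizations exist: take tensor products of polarizations of $P$ and of the
forms on $\R[z]/(z^{b+1})$ given by
$$Q(z^r,z^s)=(-1)^r\ \text{ if } r+s=b,\qquad Q(z^r,z^s)=0\ \text{ otherwise}.$$
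In particular, this applies to a bigraded space with a Lefschetz operator of
center $c$, which is an SL(2)-orbit of one variable with $Y_0=c$.
\end{sbpara}

\subsection{The polarized case}

\begin{sblem}\label{pol}
Let $(V,(Y_k),(N_j^\circ))$ be a polarized SL(2)-orbit. There is a neighborhood
$\Omega$ of $(N_j^\circ)_j$ with the following property. Let $(V,(Y_k),(N_j))$
be a graded system with $(\hat N_j)_j\in\Omega$, and let $\delta$ belong to its
set $\Delta(V)$. If the $N_j$ and $\delta$ are skew on $\gr^W$, the resulting DH
system is a potential IMHM. The constant $c$ can be taken uniform for $N_j$ and
$\delta$ in a bounded set.
\end{sblem}

\begin{proof}
We work on $\gr^W$. Let $m\le n$, let $y_1,\dots,y_m>0$ satisfy
$y_k\ge cy_{k+1}$ for $k<m$, and put $y_{m+1}=1$. The operator
$\beta=\prod_{k=1}^m(y_k/y_{k+1})^{(Y_k-Y_0)/2}$ is a real isometry fixing
$F_0$. By (G1),
$$\beta\Bigl(\sum_{k\le m}y_kN_k\Bigr)\beta^{-1}
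=\sum_{k\le m}\hat N_k+O(c^{-1/2}).$$
For $\Omega$ small and $c$ large, this is close to $\sum_{k\le m}N_k^\circ$ and
hence is Lefschetz for $Y_m-Y_0$. Taking $y_k=a_{m,k}$, we see that $W^{(m)}$ is
the relative monodromy filtration of $N'_m$ with respect to $W$. This is (h).

A combination of the $N'_j$ with large positive coefficients has the form
$\sum y_kN_k$ as above, with $m=n$ and $y_n\ge c$. Then
$\beta\delta\beta^{-1}=O(c^{-1})$. Hence
$\beta\exp(i\sum y_kN_k)F=\exp(iA)F_0$, with $A$ skew and close to
$\sum N_k^\circ$. This filtration satisfies the first Riemann relation because
$A$ is skew, and it satisfies the second because that is an open condition. This
is (g).
\end{proof}

\section{Chain systems}

\subsection{A polarized algebra}

\begin{sbprop}\label{Gamma}
Let $\Phi$ be a bigraded space with negative weights, and let $a\ge1$. There is
a finite dimensional bigraded algebra $\G$, generated by a central element $z$
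of type $(-1,-1)$ and the image of a morphism $\ell:\Phi\to\G$, with the
following properties.

{\rm(i)} $\G/z\G$ is the quotient of the tensor algebra $T(\Phi)$ by its part of
weight $<-a$.

{\rm(ii)} $z$ is a Lefschetz operator of center $-a$ on $\G$. There is a
polarization $Q$ for which left multiplication by each $\ell(\phi)$ is skew.

{\rm(iii)} The weights of $\G$ lie in $[-2a,0]$, with $\G_0=\R$ and
$\G_{-2a}=\R z^a$. If $\tau$ denotes the coefficient of $z^a$, the pairing
$(x,y)\mapsto\tau(xy)$ is nondegenerate.
\end{sbprop}

\begin{proof}
Choose a polarization $Q_d$ of each $\Phi_{-d}$. Put
$\langle\phi,\psi\rangle=\sum_dQ_d(\phi_{-d},\psi_{-d})z^d$, which defines a
morphism $\Phi\otimes\Phi\to\R[z]$. Define $\R[z]$-linear operators on
$T(\Phi)[z]$ by
\begin{align*}
\ell(\phi)(\psi_1\cdots\psi_m)
 &=\phi\psi_1\cdots\psi_m-\langle\phi,\psi_1\rangle\psi_2\cdots\psi_m,\\
r(\phi)(\psi_1\cdots\psi_m)
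 &=\psi_1\cdots\psi_m\phi-\langle\psi_m,\phi\rangle\psi_1\cdots\psi_{m-1},
\end{align*}
the last terms being absent for $m=0$. The operators $\ell(\phi)$ and $r(\phi')$
commute. For $m\ge2$ they act at different ends of the word. For $m=0$ and
$m=1$, both products give, respectively,
$$\phi\phi'-\langle\phi,\phi'\rangle,\qquad
\phi\psi_1\phi'-\langle\phi,\psi_1\rangle\phi'-\langle\psi_1,\phi'\rangle\phi.$$

Let $T_e$ be the part of $T(\Phi)$ of weight $-e$. The sum of the $T_ez^s$ with
$e+s>a$ is stable under $z$, $\ell(\Phi)$ and $r(\Phi)$, since none of them
decreases $e+s$. Let
$$\G=\bigoplus_{e\le a}T_e\otimes\R[z]/(z^{a-e+1})$$
be the quotient. The vector $1$ is cyclic for the algebra generated by $z$ and
$\ell(\Phi)$. It is also cyclic for the commuting algebra generated by $z$ and
$r(\Phi)$. So evaluation at $1$ identifies the first algebra with $\G$. Now (i)
and the first sentences of (ii) and (iii) are clear.

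Polarize $T_e$ by tensor products of the $Q_d$, and then $\G$ as in \ref{orbit}.
Let $\phi,\psi\in\Phi_{-d}$ and $x,x'\in T_e$. Both
$$Q(\phi xz^r,\psi x'z^s)\quad\text{and}\quad
Q(xz^r,\langle\phi,\psi\rangle x'z^s)$$
equal $(-1)^rQ_d(\phi,\psi)Q(x,x')$ if $r+s=a-e-d$, and vanish otherwise. Here
$\phi x$ and $\psi x'$ are tensor products, and $Q(x,x')$ is taken in $T_e$.
Thus $\ell(\phi)$ is the difference of an operator and its adjoint, so it is
skew.

It follows that the adjoint of left multiplication by $x\in\G$ is left
multiplication by some $x^*\in\G$. Then $Q(x,y)=Q(1,x^*y)=\tau(x^*y)$, which
proves (iii).
\end{proof}

\subsection{Lefschetz operators on free modules}

Fix $\G$ as above, and let $\G^-$ be its ideal of elements of negative weight. A
{\it free module} is a left module $\G\otimes G$ with $G$ a bigraded space. The
following lemma is the key point of the construction.

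\begin{sblem}\label{key}
There are a free module $B$, a $\G$-linear Lefschetz operator $\nu$ of center
$0$ on $B$, and a nonzero $\G$-linear morphism $\chi:B\to\R=\G/\G^-$ such that
$\chi\nu=0$.
\end{sblem}

\begin{proof}
It is enough to find these over $\C$, with $B$ graded by $\Z^2$ and no reality
condition. Indeed, $(B\oplus\bar B,\nu\oplus\bar\nu,\chi+\bar\chi)$ is then
defined over $\R$.

Consider the triples $(B,\nu,\chi)$ in which $\nu$ is $\G$-linear of type
$(-1,-1)$, $\chi\ne0$, $\chi\nu=0$, and $\dim B^{p,q}=\dim B^{-q,-p}$ for all
$p,q$. One example has $\nu=0$ and two generators, of types $(0,0)$ and $(a,a)$.
Choose a triple which minimizes
$$\sum_{k\ge1}\dim\Ker(\nu^k:B_k\to B_{-k}).$$
We must show that the minimum is $0$. Suppose that $\nu^kx=0$, where
$0\ne x\in B^{p,q}$ and $k=p+q\ge1$. By the equality of dimensions, there are a
linear form $\lambda$ supported on $B^{-q,-p}$ and $y\in B^{-q,-p}$ with
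$\lambda\nu^k=0$ and $\lambda(y)=1$.

Put $b=a+k-2$ and $C=\G\otimes\C[\xi]/(\xi^{b+1})$. Give the generator $1$ the
type $(p+a-1,q+a-1)$, and let $\xi$ have type $(-1,-1)$. Then $\mu=z+\xi$ is
Lefschetz of center $0$ on $C$.

We define two $\G$-linear maps of type $(-1,-1)$. The map $\alpha:C\to B$ sends
$\xi^b$ to $y$ and the other $\xi^i$ to $0$. The map
$\beta:B\to\G\cdot1\subset C$ satisfies $\beta(x)=z^a$. It exists because, by
\ref{Gamma} (iii), composition with $\tau$ identifies $\Hom_\G(B,\G)$ with the
dual of $B$. The image of $\alpha$ has weights $\le-k$, and that of $\beta$ has
weights $\ge k-2$. In particular $\chi\alpha=0$. So for every $s$ we have a new
triple
$$B\oplus C,\qquad\nu_s=\begin{pmatrix}\nu&s\alpha\\ s\beta&\mu\end{pmatrix},
\qquad(\chi,0).$$
For small $s$, no term of the above sum increases, by semicontinuity. We show
that the $k$-th term decreases for small $s\ne0$.

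Define
$\partial_B:B_k\oplus B_{k-2}\oplus\dots\oplus B_{2-k}\to
B_{k-2}\oplus\dots\oplus B_{-k}$ by
$$(c_k,\dots,c_{2-k})\mapsto
(\nu c_k-c_{k-2},\ \dots,\ \nu c_{4-k}-c_{2-k},\ \nu c_{2-k}).$$
For $k=1$ this is just $\nu:B_1\to B_{-1}$. Its kernel is isomorphic to
$\Ker(\nu^k|B_k)$. The analogous map $\partial_C$ is invertible. So the kernel
of the analogous map for $\nu_s$ is isomorphic to that of
$$\partial_B-s^2\alpha\partial_C^{-1}\beta.$$
The vector $\tilde x=(x,\nu x,\dots,\nu^{k-1}x)$ lies in the kernel of
$\partial_B$, and the linear form
$\tilde\lambda=(\lambda\nu^{k-1},\dots,\lambda\nu,\lambda)$ vanishes on its
image. Hence the rank increases for small $s\ne0$ provided that
$\tilde\lambda\alpha\partial_C^{-1}\beta\tilde x\ne0$.

By the bounds on weights, $\beta\tilde x=(z^a,0,\dots,0)$, and the number in
question is the coefficient of $\xi^b$ in $c_{2-k}$, where
$(c_k,\dots,c_{2-k})=\partial_C^{-1}(z^a,0,\dots,0)$. We may compute in the
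Lefschetz subspace $\C[z,\xi]/(z^{a+1},\xi^{b+1})$ of $C$.

If $k=1$, then $c_1=(z^a-(-\xi)^a)/(z+\xi)$, and the coefficient is $\pm1$. If
$k\ge2$, write $c_{2-k}=\sum_{i=0}^ae_iz^i\xi^{b-i}$. The equation
$\mu c_{2-k}=0$ gives $e_i=-e_{i-1}$. Suppose that $e_0=0$. Then
$\mu^{k-2}c_{k-2}=c_{2-k}=0$, so $c_{k-2}=0$ and $z^a=(z+\xi)c_k$. This is
impossible, because there are no relations in degree $a\le b$. So $e_0\ne0$, and
we have contradicted minimality.
\end{proof}

\begin{sblem}\label{pad}
Suppose that $\G\otimes G$ has a Lefschetz operator of center $0$. Then there is
a bigraded space $G'$ such that both $G'$ and $G\oplus G'$ have Lefschetz
operators of center $a$.
\end{sblem}

\begin{proof}
The Hodge numbers of $\G\otimes G$ are symmetric under $(p,q)\mapsto(-q,-p)$,
and those of $\G$ under $(p,q)\mapsto(-a-q,-a-p)$. Dividing the Hodge
polynomials, we get $\dim G^{p,q}=\dim G^{a-q,a-p}$. So $G_{a-k}$ is isomorphic
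to the Tate twist $G_{a+k}(k)$. Take $G'=\bigoplus_{0<i<k}G_{a+k}(i)$.
\end{proof}

\subsection{Covering a graded system by a chain system}

\begin{sbpara}\label{chain}
Let $B_0$ be a bigraded space. Let $R_0^-$ be the part of $\End(B_0)$ of
negative weight, and put $R_0=\R+R_0^-$.

For $1\le j\le n$, let $B_j=\G_j\otimes G_j$. Here $\G_j$ is an algebra as in
\ref{Gamma} with integer $a_j$, and $G_j$ has a Lefschetz operator $\xi_j$ of
center $a_j$. Then $N_j^\circ=z\otimes1+1\otimes\xi_j$ is Lefschetz of center
$0$. We polarize $B_j$ by the tensor product of $Q$ and a polarization of $G_j$.
Let $R_j$ and $R_j^-$ be the images of $\G_j$ and $\G_j^-$ in $\End(B_j)$, and
let $L_j=\End_{\G_j}(B_j)$. Note that $N_j^\circ\in L_j$. The algebra $R_j$ is
generated by skew operators. So $R_j$, $R_j^-$ and the commutant $L_j$ are
stable under the adjoint $*$, which preserves Hodge types.

On $B_0\otimes\dots\otimes B_n$, let $Y_k$ be the sum of the weight gradings of
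$B_0,\dots,B_k$. With the operators $N_j^\circ$ this is an SL(2)-orbit. We
polarize it by the tensor product, using any polarizations of the pure parts of
$B_0$.

Let $\mathcal N_j$ be the space of real elements of type $(-1,-1)$ in
$R_{j-1}\otimes L_j$, acting on the factors $B_{j-1}\otimes B_j$. Since $L_j$
commutes with $R_j$, {\it every tuple in $\prod_j\mathcal N_j$ commutes}. Every
such tuple satisfies (G1). Write
$$N_j=1\otimes\nu_j+\theta_j,\qquad
\nu_j\in L_j,\quad\theta_j\in R_{j-1}^-\otimes L_j.$$
Then $\hat N_j=\nu_j$. So we get a graded system if each $\nu_j$ is Lefschetz of
center $0$ on $B_j$. We call it a {\it chain system}.
\end{sbpara}

\begin{sbpara}
A {\it cover} $\pi:V'\to V$ of graded systems is a morphism of bigraded spaces
which commutes with the $N_j$, preserves the $W^{(k)}$, and has a section that
is a morphism commuting with all $Y_k$. The section need not commute with the
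$N_j$. A composite of covers is a cover.
\end{sbpara}

\begin{sbthm}\label{cover}
Let $V$ be a graded system of $n$ variables. There are a chain system $V'$, a
cover $\pi:V'\to V$, and a morphism $\cE^-(V)\to R_n^-$,
$\phi\mapsto\tilde\phi$, such that $\pi\tilde\phi=\phi\pi$. If $n\ge1$, all
$\tilde\phi$ are skew.
\end{sbthm}

For $n=0$, take $B_0=V$. For $n\ge1$ we argue by induction, in
\ref{step1}--\ref{step3}.

\begin{sbpara}\label{step1}
We first move the action of $\cE^-(V)$ to a separate tensor factor.

Form $\G$ with $\Phi=\cE^-(V)$ and with $a\ge1$ at least the difference of any
two weights of $V$. By \ref{Gamma} (i), for each $\varepsilon>0$ there is a
homomorphism of bigraded algebras $\rho:\G\to\cE(V)$ with $\rho(z)=0$ and
$\rho(\ell(\phi))=\varepsilon\phi$. It makes $V$ a $\G$-module.

Take $B=\G\otimes G$, $\nu$ and $\chi$ as in Lemma \ref{key}. Choose $g_0\in G$
of type $(0,0)$ with $\chi(g_0)=1$. Let $\G$ act on $B\otimes V$ through $B$,
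and define $\G$-linear maps
\begin{align*}
\pi_1&:B\otimes V\to V,&
 \pi_1(\gamma g\otimes v)&=\chi(g)\rho(\gamma)v,\\
\kappa&:B\otimes V\to B\otimes V,&
 \kappa(\gamma g\otimes v)&=\gamma g_0\otimes\pi_1(\nu g\otimes v),
\end{align*}
where $\gamma\in\G$ and $g\in G$. Put
$$N=\nu\otimes1-\kappa+1\otimes N_n\ \in\ \End_\G(B)\otimes\cE(V).$$
It has type $(-1,-1)$. Since $\pi_1\kappa=\pi_1(\nu\otimes1)$, we have
$\pi_1N=N_n\pi_1$.

Give $B\otimes V$ its weight grading, the gradings $1\otimes Y_k$ and operators
$1\otimes N_j$ for $j,k<n$, and the last operator $N$. The operators commute and
satisfy (G1). Since $\chi\nu=0$, we have
$\pi_1(\nu g\otimes v)=\rho(\gamma_g)v$ with $\gamma_g\in\G^-$ independent of
$\varepsilon$. So $\kappa\to0$ as $\varepsilon\to0$. Thus $\hat N$ tends to
$\nu\otimes1+1\otimes\hat N_n$, which is Lefschetz.

Fix a small $\varepsilon$. Then $B\otimes V$ is a graded system, and $\pi_1$ is
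a cover with section $v\mapsto g_0\otimes v$.
\end{sbpara}

\begin{sbpara}\label{step2}
Next we move the part of $N$ of degree $0$ for $Y_{n-1}$ to the new factor.

Let $V(m)$ be the $m$-eigenspace of $X_n$. It is stable under all $Y_k$ and
under the $N_j$ with $j<n$. Choose nonzero pure Hodge structures $P_m$ of weight
$m$, and put
$$M=\bigoplus_m\Hom(P_m,V(m)).$$
Let $Y_k$ and $N_j$ $(j,k<n)$ act through $V(m)$. The weight grading of $M$ is
$Y_{n-1}$, so $M$ is a graded system of $n-1$ variables.

Let $\Lambda$ be the bigraded space of linear maps $M\to V$ which commute with
$N_1,\dots,N_{n-1}$ and $Y_{n-1}$ and preserve $W^{(0)},\dots,W^{(n-1)}$. Its
part of weight $m$ consists of the maps with image in $V(m)$. Let
$e:\Lambda\otimes M\to V$ be evaluation. Define $s:V\to\Lambda\otimes M$ by the
composites
$$V(m)\to P_m\otimes\Hom(P_m,V(m))\to\Lambda\otimes M.$$
Here the first map is coevaluation divided by $\dim P_m$, and the second sends
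$x\in P_m$ to evaluation at $x$. Then $es=1$. Moreover $s$ is a morphism, and it
commutes with the $Y_k$ and $N_j$ $(j,k<n)$, which act on $\Lambda\otimes M$
through $M$.

For $h\in\cE(V)$, write $h=h_0+h_-$, where $h_0$ has degree $0$ and $h_-$ has
negative degrees for $Y_{n-1}$. Both parts preserve the filtrations. They
commute with $N_1,\dots,N_{n-1}$, since these are homogeneous for $Y_{n-1}$. So
$h_0$ acts on $\Lambda$ by composition, and
$sh_-e\in\End(\Lambda)\otimes\cE^-(M)$. The map
$$h\mapsto h'=h_0\otimes1+sh_-e$$
is a morphism with $eh'=he$. Applying it to the second tensor factor of $N$, we
lift $N$ to an operator of type $(-1,-1)$ on $(B\otimes\Lambda)\otimes M$, of
the form
$$\nu'\otimes1+\theta,\qquad\nu'\in\End_\G(B\otimes\Lambda),\quad
\theta\in\End_\G(B\otimes\Lambda)\otimes\cE^-(M).$$

We claim that $\nu'$ is Lefschetz of center $0$. Identify $B\otimes\Lambda$ with
the space of maps $M\to B\otimes V$ satisfying the conditions that define
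$\Lambda$. Then $\nu'$ is composition with the component $N^{[0]}$ of $N$ of
degree $0$ for $Y_{n-1}$. Between eigenspaces of the grading $X_n$ of
$B\otimes V$, the map
$$(N^{[0]})^m:(B\otimes V)(m)\to(B\otimes V)(-m)\qquad(m\ge1)$$
is triangular with invertible diagonal part $\hat N^m$. So it is invertible, and
its inverse preserves $W^{(0)},\dots,W^{(n-1)}$. The inverse also commutes with
$N_1,\dots,N_{n-1}$ and $Y_{n-1}$. Composition with it inverts $(\nu')^m$, which
proves the claim.

By Lemma \ref{pad}, there is a free module $B'$ with a $\G$-linear Lefschetz
operator $\nu''$ of center $0$ such that $B_n=(B\otimes\Lambda)\oplus B'$ has
the form required in \ref{chain}, with $\G_n=\G$. Put $\nu_n=\nu'\oplus\nu''$,
extend $\theta$ by zero, and interchange the tensor factors. We obtain a graded
system $M\otimes B_n$ with last operator $1\otimes\nu_n+\theta$, where
$\theta\in\cE^-(M)\otimes L_n$. The projection killing $M\otimes B'$, followed
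by $1\otimes e$ and $\pi_1$, is a $\G$-linear cover
$$\pi_2:M\otimes B_n\to V.$$
\end{sbpara}

\begin{sbpara}\label{step3}
By induction, there are a chain system $M'=B_0\otimes\dots\otimes B_{n-1}$, a
cover $\pi':M'\to M$, and a lifting $\cE^-(M)\to R_{n-1}^-$. Let
$\theta_n\in R_{n-1}^-\otimes L_n$ be the image of $\theta$ under this lifting.
With last operator $1\otimes\nu_n+\theta_n$, the space $V'=M'\otimes B_n$ is a
chain system, and $\pi=\pi_2\circ(\pi'\otimes1)$ is a $\G$-linear cover. For
$\phi\in\cE^-(V)$ put $\tilde\phi=\varepsilon^{-1}\ell(\phi)$. It is skew by
\ref{Gamma} (ii), and $\pi\tilde\phi=\phi\pi$. This proves Theorem \ref{cover}.
\qed
\end{sbpara}

\section{Proofs of the main results}

\subsection{Construction of the families}

\begin{sbpara}\label{pf1}
{\it Proof of Theorem \ref{thm1}.} If $n=0$, then $H$ is already an IMHM, since
real Hodge structures are polarizable. Let $n\ge1$. By Lemma \ref{graded}, $H$
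comes from a graded system $V$ and some $\delta\in\Delta(V)$. Take
$\pi:V'\to V$ as in Theorem \ref{cover}, and now let $N_j$ denote the operators
of $V'$. The lift $\tilde\delta\in R_n^-$ is skew and has types $p,q<0$. It
preserves all $W^{(k)}$ and commutes with all $\mathcal N_j$.

Put
$$S_1=\tfrac12(\nu_1+\nu_1^*),\qquad S_j=\tfrac12(N_j+N_j^*)\quad(j\ge2),
\qquad A_j=N_j-S_j.$$
By \ref{chain}, $S_j$ and $A_j$ lie in $\mathcal N_j$. On $\gr^W$, the $S_j$ are
symmetric and the $A_j$ are skew. For $j=1$ this uses the fact that $\theta_1$
vanishes on $\gr^W$.

Let $U=V'\otimes\R^2$, where $\R^2$ has type $(0,0)$ and the standard inner
product. Put $F=\exp(i\tilde\delta\otimes1)F_0$. For a small $\eta>0$, put
$$N_j(t)=\bigl((1-t)N_j^\circ+tA_j\bigr)\otimes1+S_j\otimes J_t,\qquad
J_t=\begin{pmatrix}t&-(1-t)\eta\\(1-t)\eta&-t\end{pmatrix}.$$
For each $t$ we have $N_j(t)\in\mathcal N_j\otimes\R[J_t]$. So these operators
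commute with one another and with $\tilde\delta\otimes1$, and they satisfy (G1).

At $t=1$ we have $N_j(1)=N_j\oplus(A_j-S_j)$ and
$\hat N_j(1)=\nu_j\oplus(-\nu_j^*)$. The adjoint of a Lefschetz operator is
Lefschetz. So (G2) holds at $t=1$, and hence for all but finitely many $t$.
Lemma \ref{graded} gives (i). The first projection followed by $\pi$ is a cover
which intertwines $\tilde\delta\otimes1$ and $\delta$. This gives (iii).

For $t$ near $0$, the matrix $J_t$ has trace $0$ and determinant
$d_t^2=(1-t)^2\eta^2-t^2>0$. So it is conjugate in $\mathrm{GL}(2,\R)$ to
$d_tJ$, where $d_t>0$ and $J$ is rotation by a right angle. This conjugation
fixes the $Y_k$ and $F$. It changes $N_j(t)$ into
$$\bigl((1-t)N_j^\circ+tA_j\bigr)\otimes1+d_tS_j\otimes J.$$
These operators are skew on $\gr^W$, and they are arbitrarily close to
$N_j^\circ\otimes1$ when $\eta$ and $t$ are small. Lemma \ref{pol} gives (ii).
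\qed
\end{sbpara}

\begin{sbpara}
{\it Proof of Theorem \ref{thm2}.} We may assume $n\ge1$, and we keep the
notation of \ref{pf1}. Put
$$N'_j(t)=N_j(t)+(1-t)\sum_{k<j}(2c)^{j-k}N_k(t).$$
For $k<j$, the operator $N_k(t)$ vanishes on $\gr^{W^{(j-1)}}$. So this change
preserves the conditions of a DH system and the filtrations $W^{(j)}$. It does
nothing at $t=1$, and it gives an IMHM for $t$ near $0$.

Let $\varpi:U\to V$ be the cover at $t=1$, with section $\sigma$ and kernel $K$.
The projector $\Pi=\sigma\varpi$ preserves the bigrading and all $W^{(k)}$. So
does $g_u=\Pi+u(1-\Pi)$. For $u\ne0$ consider the system with the operators
$$g_uN'_j(1-u^2)g_u^{-1}\quad(1\le j\le n)\qquad\text{and with}\qquad
\delta(u)=g_u(\tilde\delta\otimes1)g_u^{-1}.$$
Conjugation multiplies the block $\sigma V\to K$ by $u$ and the block
$K\to\sigma V$ by $u^{-1}$. The latter block was divisible by $u^2$, since $K$
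is stable at $t=1$. Hence all these operators are polynomial in $u$ and are
block diagonal at $u=0$.

The block on $\sigma V$ is isomorphic to $H$. The block on $K$ is the
restriction of $H(1)$, and it is a DH system. Indeed, (a), (d) and (f) are
clear. Conditions (b) and (c) follow from those for $H(1)$ and $H$ by the five
lemma, because $U=\sigma V\oplus K$ is compatible with all the filtrations.
Finally, $u$ near $1$ corresponds to $t$ near $0$. \qed
\end{sbpara}

\begin{sbpara}
{\it Proof of Theorem \ref{thm3}.} A complex Deligne system is a direct summand
of the complexification of its underlying real system. So we may assume $E=\R$.
As in \cite{K}, Section 2.3, bigrade $V\otimes\R^2$ as follows. Give
$V_{2r}\otimes\R^2$ the type $(r,r)$. Give $V_{2r+1}\otimes\R^2$ the types
$(r+1,r)$ and $(r,r+1)$, according to the eigenspaces of $J$. This makes
$D\oplus D$ a DH system with $\delta=0$. The family constructed above then has
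$\delta(u)=0$. Replace its Hodge filtration $F_0$ by its weight grading. \qed
\end{sbpara}

\subsection{On Theorem \ref{thm4}}

\begin{sbpara}\label{skew}
Suppose that a DH system with $F=\exp(i\delta)F_0$ is a potential IMHM, with
forms $Q_w$. Then the $N_j$ are skew on $\gr^W_w$. By induction on $j$ and the
uniqueness of relative monodromy filtrations, the $W^{(j)}$ on $\gr^W_w$ are
self-dual. So is $F$, by the first Riemann relation. Thus $Q_w$ is a morphism of
mixed Hodge structures to $\R(-w)$. The construction of $\delta$ and $F_0$ is
compatible with morphisms and tensor products. Hence {\it $\delta$, its Hodge
components, and $Y_n-w$ are skew on $\gr^W_w$}.
\end{sbpara}

\begin{sbpara}
We prove (1). Put $\hat N=\sum\hat N_j$. Suppose that it has rank at most one on
each $\gr^W_w$. Then the weights of $\gr^W_w$ are among $w-1,w,w+1$, and the
weights $w\pm1$ have multiplicity at most one. So the $N_j$ and $\delta$, which
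lower the weight by at least $2$, are multiples of $\hat N$ on $\gr^W_w$. Lemma
\ref{pol} applies with $N_j^\circ=\hat N_j$.

Conversely, suppose that the rank on $\gr^W_w$ is at least two. We find
$\delta\in\Delta(\hat H)$ such that
$(V,W,\hat N_1,\dots,\hat N_n,\exp(i\delta)F_0)$ is not a potential IMHM.

If $\hat N^2\ne0$ on $\gr^W_w$, take $\delta=\hat N^2$. The square of a skew
operator is symmetric, so \ref{skew} cannot hold.

Now let $\hat N^2=0$ on $\gr^W_w$, which we identify with the $w$-eigenspace of
$Y_0$. By \ref{orbit}, it is the sum of a part with zero operators and of
objects $P_j\otimes\R[z_j]/(z_j^2)$. Here $P=\bigoplus P_j$ has weight $w+1$ and
dimension at least two. Decompose each $P_j$ into irreducible real Hodge
structures. Let $P'$ be one summand of dimension two, or else the sum of two
summands $\R e$, $\R e'$. In the first case let $T$ be a complex structure on
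$P'$ preserving its Hodge structure. In the second case put $Te=e'$ and
$Te'=-e$. Extend $T$ by zero, and put $\delta=\hat NT$.

All products of $\delta$ with the $\hat N_j$ vanish. Each $Y_k$ has eigenvalues
$\ge w$ on $P$ and $\le w$ on $\hat NP$. So $\delta\in\Delta(\hat H)$. For
$N_y=\sum y_j\hat N_j$ with $y_j>0$, we have $\delta=N_yT_y$, where $T_y$ is an
endomorphism of the Hodge structure $P$ whose square is a negative scalar on
$P'$.

Let $C_0$ act on $V^{p,q}$ by $i^{p-q}$. If the system were a potential IMHM,
then $Q_w(C_0x,N_yx')$ would be an inner product on $P$ for a suitable $y$,
since limit mixed Hodge structures are polarized (\cite{Scw}, Theorem 6.16). As
$\delta$ and $N_y$ are skew, $T_y$ would be self-adjoint for it. But $T_y$ has a
non-real eigenvalue. This proves (1).
\end{sbpara}

\begin{sbpara}
For a DH system of one variable, complete $(N,Y_1-w)$ on $\gr^W_w$ to an
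$\mathfrak{sl}(2)$-triple by $N^+$. This is the unique operator of weight $2$
with $[N^+,N]=Y_1-w$. So in a polynomial family it is a rational function of $u$
with no pole at a member. For an IMHM it is skew, by \ref{skew} and uniqueness.

We prove (2). For an IMHM, $\delta$ is skew and $(N^+)^2$ is symmetric, so
$\operatorname{tr}(\delta(N^+)^2)=0$ on $\gr^W$. If this holds for infinitely
many $u$ in a polynomial family, it holds for every member. It fails for
$V=\R[z]/(z^3)$ with $W$ pure of weight $-2$, $N=z$ and $\delta=z^2$.

We prove (3). On $\gr^W$ put
$$\omega=\exp\bigl(\tfrac\pi2(N^+-N)\bigr),\qquad
\Theta=-\delta_{-1,-1}\,\omega\,\delta_{-1,-1}\,\omega^{-1}.$$
The operator $\Theta$ is continuous in $(N,F)$ and compatible with direct sums.
For an IMHM, $Q_w$ polarizes $\exp(iN)F_0$ (\cite{Scw}, Theorem 6.16, and
\cite{CKS}, Lemma 3.12). The Weil operator of this Hodge structure is
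$\omega C_0$, as one checks on the summands in \ref{orbit}. The operator
$\delta_{-1,-1}$ is real and skew, and commutes with $C_0$. So its adjoint for
the Hodge inner product is $-\omega\delta_{-1,-1}\omega^{-1}$. Hence all
eigenvalues of $\Theta$ are real and $\ge0$, and this property passes to limits
and direct summands.

Now take $V=\R[z]/(z^2)\otimes\R^2$ with $W$ pure of weight $-1$,
$N=z\otimes1$ and $\delta=z\otimes J$. Then $\Theta=-NN^+$ has the eigenvalue
$-1$. This completes the proof of Theorem \ref{thm4}. \qed
\end{sbpara}

\subsection{An example of reduction to the polarized case}

The following is Theorem 1.7 (1) of \cite{K}, in power series form. Its proof
there depends on the false Theorem 1.4. We derive it from Theorem \ref{thm2} to
show how the reduction works. For the analogue for monodromy systems, see
\cite{KNU2}, Theorem 6.2.

\begin{sbprop}
Let $(V,W,N_1,\dots,N_n,F)$ be a DH system, and put $y_{n+1}=1$. If all
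$y_{j+1}/y_j$ are small and positive, then $(W,\exp(i\sum y_jN_j)F)$ is a mixed
Hodge structure. Its canonical splitting {\rm(\cite{KNU1}, Section 1)} is a
convergent power series in the $y_{j+1}/y_j$.
\end{sbprop}

\begin{proof}
For IMHMs this is \cite{KNU1}, Theorem 0.5. The statement passes to direct
summands. So it is enough to prove it for the member $H_0$ of a family as in
Theorem \ref{thm2}.

Take gradings $Y_k$ for $H_0$ by Lemma \ref{graded}. Put
$x_j=(y_{j+1}/y_j)^{1/2}$ and $\beta=\prod_{k=1}^nx_k^{-Y_k}$. By (d), and since
$\delta(u)$ preserves the $W^{(k)}$, the operator
$$g(x,u)=\beta\exp\Bigl(i\sum y_jN_j(u)+i\delta(u)\Bigr)\beta^{-1}$$
is polynomial in $(x,u)$. It preserves $W$, and $g(0,0)$ induces
$\exp(i\sum\hat N_j)$ on $\gr^W$. So $(W,g(x,u)F_0)$ is a mixed Hodge structure
on a Zariski neighborhood of $(0,0)$. Its canonical splitting is obtained
algebraically from Deligne's bigrading. Regarded as a grading $Y(x,u)$, it is
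therefore a rational function with no pole at $(0,0)$.

The splitting we want is $\beta^{-1}Y(x,u)\beta$. Expand it as a Laurent series
in $x$. The orders of the poles are bounded, and the coefficients are rational
functions of $u$, regular at $0$. The series converges for small positive $x$
when $u=0$, and also for all but finitely many $u$. By the case of IMHMs, the
coefficient of $x^m$ with $m\notin(2\Z_{\ge0})^n$ vanishes for infinitely many
$u$ near $1$. So it vanishes at $u=0$.
\end{proof}

\end{document}
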